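\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\BB{\mathbb B}\def\CC{\mathbb C}\def\FF{\mathbb F}\def\GG{\mathbb G}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\EE{\mathcal E}\def\NN{\mathcal N}\def\Sg{\mathfrak S}
\def\Ql{\overline{\mathbb Q}_\ell}\def\Es{\mathsf E_7}\def\Df{\mathsf D_4}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[On the Albanese map and the cycles of the Stover surface]{On the Albanese map of the Stover surface and the cycles on its powers}
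\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Stover surface $S$, the smallest Hurwitz ball quotient, embeds in its Albanese variety, and that its period lattice is $\Es^*\otimes\ZZ[\alpha]$, for $\alpha=e^{2i\pi/3}$. We determine its transcendental cohomology, which comes from two CM elliptic curves and from a non-CM newform of weight $3$ and level $12$. We deduce the Tate conjecture in every codimension for every power of $S$, although the motive of $S$ is not of abelian type.
\end{abstract}

\maketitle

\section{Introduction}

A smooth compact arithmetic quotient $X$ of the ball $\BB_2$ has at most $288\,e(X)$ automorphisms, and is called a \emph{Hurwitz ball quotient} when equality holds \cite{Stover}. The smallest one is the \emph{Stover surface} $S$, a two-dimensional counterpart of the Klein quartic. Its automorphism group is $G=U\times\ZZ/3\ZZ$, with $U=U_3(3)$, and its invariants are:

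\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$|G|$ & $e(S)$ & $K^2$ & $q$ & $p_g$ & $h^{1,1}$ & $b_2$\\
\hline
$18144$ & $63$ & $189$ & $7$ & $27$ & $35$ & $89$\\
\hline
\end{tabular}
\end{center}
\smallskip

D\v zambi\'c and Roulleau \cite{DR} computed the map $\wedge^2H^1(S)\to H^2(S)$. They deduced that $S$ has maximal Picard number and that its Albanese variety $A$ is isomorphic to $E^7$, where $E=\CC/\ZZ[\alpha]$ and $\alpha=e^{2i\pi/3}$. About the Albanese map they showed that the image is a surface, and their computation leaves undetermined a $26$-dimensional part of $H^2(S)$. We settle both points, and extend their result on divisors to cycles of any codimension on any power of $S$.

For a surface $X$, let $T(X)\subset H^2(X,\QQ)$ be the orthogonal complement of the divisor classes. Let $E'=\CC/\ZZ[i]$, let $\EE$ be the minimal elliptic surface
\begin{equation}\label{eq:E}
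s^2=\lambda(\lambda-1)(\lambda^2-\lambda+1)\,u(u-1)(u-\lambda)
\end{equation}
over the $\lambda$-line, and let
\[
f=q-(1+\beta)q^2+\beta q^3-(2-2\beta)q^4-2q^5+(3-\beta)q^6-4\beta q^7+\cdots,\qquad\beta=\sqrt{-3},
\]
be the newform of weight $3$, level $12$ and character $\left(\frac{-4}{\cdot}\right)$ \cite{LMFDB}. Its $\ell$-adic representation $\rho_f$ is normalized so that the geometric Frobenius at $p$ has trace $a_p(f)$. The surface $S$ is defined over $\overline\QQ$. A \emph{Tate class} on $S^n$ is an element of $H^{2m}(S^n_{\overline\QQ},\QQ_\ell(m))$ fixed by an open subgroup of the Galois group.

\begin{thm}\label{main}
\textup{(1)} The Albanese map $\vartheta:S\to A$ is a closed embedding. The period lattice of $A$ is $\Es^*\otimes\ZZ[\alpha]$, where $\Es^*$ is the dual of the root lattice $\Es$ and $U$ acts through the Weyl group.

\textup{(2)} There is a rational map $S\dashrightarrow\EE$ of degree $12$, and an isomorphism of Hodge structures
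\[
H^2(S,\QQ)\simeq\QQ(-1)^{35}\oplus T(E\times E)^{14}\oplus T(E'\times E')^{7}\oplus T(\EE)^{3}.
\]
For every prime $\ell$, the same decomposition holds for the Galois module $H^2(S_{\overline\QQ},\Ql)$ over a large enough number field, and its last summand is $\rho_f^{\oplus6}$.

\textup{(3)} For all $n$ and $\ell$, the Tate conjecture holds for $S^n$ in every codimension. More precisely, the algebra of Tate classes is generated by the divisors and by the pull-backs, under the projections $S^n\to S^2$, of the graphs of the automorphisms of $S$.
\end{thm}

It follows that infinitely many Hurwitz ball quotients embed in $E^7$ (Corollary \ref{cor:tower}). Also, despite its maximal Picard number and its CM Albanese variety, the cohomology of $S$ does not come from abelian varieties (Corollary \ref{cor:nonab}). So (3) is not a consequence of results about cycles on abelian varieties. We do not obtain the Hodge conjecture for $S^n$; see Remark \ref{rem:hodge}.

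By a theorem of Eyssidieux \cite[Theorem 24]{LP}, an irregular arithmetic ball quotient has some finite cover whose Albanese map is an immersion. For the Tate conjecture for divisors on Picard modular surfaces, see \cite{BR}. The Cartwright--Steger surface is a quotient of $S$ by a group of order $21$. Its Albanese map was studied in \cite{CKY,Szabo}, and we follow \cite{CKY} in using totally geodesic curves for this purpose. The symmetry behind Proposition \ref{iota} was observed by Roberts \cite{Roberts} for the $3$-division covers of Deligne--Mostow curves; he also related these covers to the Weyl group of $\Es$.

\section{Fixed points and fixed curves on $S$}

We number the characters of $U$ as in \cite{Atlas}. The nontrivial ones of degree at most $14$ are $\chi_2,\dots,\chi_6$. They have degrees $6,7,7,7,14$ and take the values $-2,-1,3,3,-2$ on involutions. The character $\chi_2$ is rational of Schur index $2$, and $\chi_4,\chi_5$ are conjugate, with field of values $\QQ(i)$.

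Let $\sigma$ generate the center of $G$, let $V=H^0(S,\Omega_S)$, and let $\Lambda$ be the lattice with $S/G=\Lambda\backslash\BB_2$. We use the following results of \cite[Theorem 1 and Section 3]{DR}.

\begin{prop}[D\v zambi\'c--Roulleau]\label{DR}
As $U$-modules, $V=\chi_3$ and $H^{1,1}(S)=\chi_1\oplus\chi_3\oplus\chi_{10}\simeq V\oplus\Sym^2V$. The image of $\wedge^2V=\chi_3\oplus\chi_6$ in $H^{2,0}(S)$ is $\chi_6$. The map $H^{1,1}(A)\to H^{1,1}(S)$ is onto, $A\simeq E^7$, and $S$ has Picard number $35$. The automorphism $\sigma$ acts on $V$ as $\alpha$ or $\alpha^2$. The preimage $\Pi'$ of $\langle\sigma\rangle$ in $\Lambda$ is generated by torsion elements.
\end{prop}

The next facts are in \cite[Section 1]{CKY}. Let $\zeta=e^{i\pi/6}$. The group $\Lambda$ is the Deligne--Mostow lattice with weights $(2,2,2,7,11)/12$. It is the projective unitary group of a $\ZZ[\zeta]$-lattice for the form $\mathrm{diag}(1,1,1-\sqrt3)$, and $\Lambda\to U$ is reduction modulo $\sqrt3$. The quotient $S/G$ is $\PP^2/\Sg_3=\PP(1,2,3)$. The map $\pi:S\to S/G$ is branched with order $3$ along the curve $D_A:\prod(z_a-z_b)^2=0$ and with order $4$ along $D_B:z_1z_2z_3=0$. Stabilizers are trivial or generated by one reflection, except above five points $P_1,\dots,P_5$, where they have orders $24,288,12,8,3$. Above $P_1$ and $P_2$ they contain an element with differential $-1$. Above $P_3$ and $P_4$ they are cyclic and contain a reflection of order $4$. Eight mirrors of order $3$ and six of order $4$ pass through each point above $P_2$, and mirrors of order $4$ meet nowhere else. The origin lies above $P_2$; its stabilizer contains $\mathrm{diag}(i,1,1)$ and has center generated by $j=\mathrm{diag}(\zeta,\zeta,1)$. We take for $\sigma$ the image of $j^4$.

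The ramification formula gives $K\equiv\frac14\pi^*\mathcal O(1)$. So the reduced preimage $B$ of $D_B$ satisfies $B\equiv3K$, and every nonzero effective $G$-invariant divisor is numerically $cK$ with $c\geq3$.

Let $\NN$ be the set of the $63$ non-isotropic points of $\PP^2(\FF_9)$. For $x\in\NN$, let $v_x\in U$ act as $i$ on $x$ and trivially on $x^\perp$. The $g_x=v_x^2$ are the involutions of $G$. The centralizer $U_x$ of $v_x$ is the unitary group of $x^\perp$. It is a maximal subgroup of $U$ of order $96$, with $U_x/\langle v_x\rangle\simeq\Sg_4$, and it is transitive on the six points of $\NN$ orthogonal to $x$. Put $G_x=U_x\times\langle\sigma\rangle$.

Since $j^{-3}$ reduces to some $v_x$, the points above $P_2$ can be labelled $O_x$, $x\in\NN$, with $O_x$ having stabilizer $G_x$. \emph{Every other $G$-orbit in $S$ has at least $756$ points.} Likewise $B=\bigcup B_x$, where $B_x$ is the one-dimensional part of the fixed locus of $v_x$. The two diagonal matrices above show that $O_y\in B_x$ if and only if $x\perp y$.

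\begin{prop}\label{fix}
The fixed points of $\sigma$ are the $O_x$, and its differential there is $\alpha$. The curve $B_x$ is the genus $4$ curve $s^3=t(t^4-1)$, with $\sigma^*s=\alpha s$, $KB_x=9$ and $B_x^2=-3$. We have $\sigma^*=\alpha$ on $V$ and $\dim H^{2,0}(S)^\sigma=13$. The trace of $g_x$ on $H^{2,0}(S)$ is $-1$.
\end{prop}

\begin{proof}
The differential is read off from $j^4$. A curve fixed by $\sigma$ would force all of $\pi^{-1}(D_A)$ to be fixed, whereas the $O_x$ are isolated fixed points. By the Lefschetz formula $\sigma$ has at most $\sum b_k(S)=119$ fixed points, so it fixes only the $O_x$.

From $B\equiv3K$ we get $KB_x=9$. As $B_x$ is smooth and totally geodesic, $B_x^2=-\frac13KB_x=-3$ and $e(B_x)=-6$. Hence $e(B_x/\sigma)=2$. The components are permuted transitively by $G_x$, so $B_x/\sigma=\PP^1$. The group $\Sg_4$ acts faithfully on this line and the six branch points form an orbit, so they are the vertices of an octahedron. The rotation of $\sigma$ is the same at all six, which gives the equation.

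The holomorphic Lefschetz formula for $\sigma$ reads
\[
1-\tr(\sigma^*|V)+\tr(\sigma^*|H^{2,0})=63/(1-\bar\alpha)^2=-21\alpha.
\]
If $\sigma^*=\alpha^2$ on $V$, the trace on $H^{2,0}$ is $20+28\alpha^2$, which is impossible in dimension $27$. So $\sigma^*=\alpha$ and the trace is $13+14\alpha^2$. Finally $g_x$ has $(756+63)/63=13$ isolated fixed points, so $2+\tr(g_x|H^{2,0})=(13-KB_x)/4=1$.
\end{proof}

\section{Computation of the period lattice}

The group $U=G_2(2)'$ lies in the Weyl group $W(\Es)=\{\pm1\}\times Sp_6(2)$, and the resulting representation is $\chi_3$. So we may identify $V$ with $\Es\otimes\CC$, uniquely up to a scalar. Roots have norm $2$.

Let $V_x^+$ and $V_x^-$ be the eigenspaces of $g_x$, of dimensions $3$ and $4$. An involution in a Weyl group is a product of reflections in orthogonal roots, so the roots in $V_x^-$ form a system $4\mathsf A_1$ or $\Df$. An element of order $3$ of $U_x$ has trace $-2$ on $V$ \cite{Atlas}. Its trace on the real representation $V_x^+$ is nonnegative, so it has no fixed vector in $V_x^-$. This excludes $4\mathsf A_1$. Thus $\Es\cap V_x^-=\Df$, and the roots in $V_x^+$ are three orthogonal pairs $\pm r_1,\pm r_2,\pm r_3$.

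For $w\in V$ put $F_w=\frac i{\sqrt3}\,w\wedge\bar w$. If $w$ is the pull-back of $dz$ by a map to $E$, then $F_w$ is the class of a fiber.

\begin{thm}\label{lattice}
The scalar can be chosen so that the forms with all periods in $\ZZ[\alpha]$ are exactly those of $\Es\otimes\ZZ[\alpha]$, and $F_wB_x=2|w|^2$ for $w\in V_x^+$. In particular $A=\Hom(\Es,E)$.
\end{thm}

\begin{proof}
We first show that the period lattice $\Gamma\subset V^*$ equals the sublattice $\Gamma_0$ generated by the loops in the curves $B_x$. Both are stable under $\alpha$. Integration from the origin makes $\Pi'$ act on $V^*$ by affine maps, with translation subgroup $\Gamma$. A torsion element above $\sigma$ acts by $z\mapsto\alpha z+(1-\alpha)\int_\gamma$, where $\gamma$ is a path from the base point to some $O_y$. As $B$ is ample, $H_1(S,B;\ZZ)=0$. So $\gamma$ is homologous to a sum of paths $\gamma_k$, each lying in one $B_x$ and joining fixed points of $\sigma$. Then $(1-\alpha)\int_{\gamma_k}$ is the period of the loop $\gamma_k-\sigma\gamma_k$ and lies in $\Gamma_0$. Torsion elements generate $\Pi'$, hence $\Gamma=\Gamma_0$.

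Restriction of forms to $B_x$ kills $V_x^-$, and is nonzero because $B$ is ample. It takes values in the $\alpha$-eigenspace of $\sigma^*$, which has basis $t^kdt/s^2$, $k=0,1,2$, and is irreducible under $\Sg_4$. So restriction identifies $V_x^+$ with this eigenspace.

A transposition $\tau\in\Sg_4$ fixes two points of $B_x/\sigma$ that are not branch points. It commutes with $\sigma$, so it fixes the six points above them. Thus $B_x/\tau$ is an elliptic curve on which $\sigma$ acts as $\alpha$, that is, $B_x/\tau\simeq E$. In particular $\tau$ fixes exactly one line of $V_x^+$ pointwise. Therefore $\Sg_4$ acts as the rotation group of the octahedron $\{\pm r_a\}$, and the axes of the transpositions are spanned by the $r_a\pm r_b$. We choose the scalar so that the twelve forms $\frac12(\pm r_a\pm r_b)$ restrict to pull-backs of $dz$ by double covers $B_x\to E$. By symmetry this holds for all $x$, and Schur's lemma gives $F_wB_x=2|w|^2$ on $V_x^+$.

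These twelve forms span a lattice $M$, which is $\mathsf A_3$ for the norm $2|w|^2$. Its Gram--Schmidt norms are $2,\frac32,\frac43$, and any complex number is within $1/\sqrt3$ of $\ZZ[\alpha]$. So every vector of $V_x^+$ is congruent modulo $M\otimes\ZZ[\alpha]$ to one with
\[
2|w|^2\leq\tfrac13\left(2+\tfrac32+\tfrac43\right)<2.
\]
A nonconstant map $B_x\to E$ has degree at least $2$. Hence the forms of $V_x^+$ whose periods on $B_x$ lie in $\ZZ[\alpha]$ are those of $M\otimes\ZZ[\alpha]$. The dual of $M$ is spanned by the vectors $m=\frac12(\pm r_1\pm r_2\pm r_3)$. Since $\Gamma=\Gamma_0$, a form $w\in V$ has all its periods in $\ZZ[\alpha]$ if and only if $(w,m)\in\ZZ[\alpha]$ for all these $m$ and all $x$.

The lattice $\Es^*\cap V_x^+$ has determinant $\det\Df/\det\Es=2$. It contains $\bigoplus\ZZ r_a$ with index $2$ and is $\Sg_4$-invariant, so it contains the vectors $m$. They have norm $\frac32$ and are therefore minimal vectors of $\Es^*$. The group $U$ fixes no line and has no proper subgroup of index less than $28$, so it is transitive on the $28$ pairs of minimal vectors. These span $\Es^*$.
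\end{proof}

\section{The Albanese map of $S$}

Let $R$ be $\Es$ or $\Df$, with Coxeter number $h=18$ or $6$. On $A_R=\Hom(R,E)$ consider the ample class $\theta=\sum F_{e_k}$, where $(e_k)$ is an orthonormal basis of $R\otimes\mathbb R$. Each root is a homomorphism $r:A_R\to E$, and $\sum_{r>0}F_r=h\theta$. The next estimate is in the spirit of the method of hypertangent divisors \cite{Pu}.

\begin{prop}\label{count}
Let $X$ be a smooth connected projective variety of dimension $d$, and let $\varphi:X\to A_R$ be a morphism with $(\varphi^*\theta)^d>0$. Suppose that on each $k$-dimensional subvariety of $\varphi(X)$ through $0$, at least $n_k$ positive roots are nonconstant. Then $\varphi^{-1}(0)$ has at most $h^d(\varphi^*\theta)^d/(n_1\cdots n_d)$ connected components.
\end{prop}

\begin{proof}
Let $W$ be such a subvariety. Some root $r$, nonconstant on $W$, satisfies $F_r\theta^{k-1}W\leq(h/n_k)\theta^kW$. The cycle cut on $W$ by $r^{-1}(0)$ has multiplicity at least $\mult_0W$ at $0$ \cite[Section 12.4]{Fu}. By induction, $\mult_0W\leq h^k\theta^kW/(n_1\cdots n_k)$.

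Now let $X\to X'\to\varphi(X)$ be the Stein factorization. Then $\deg\varphi\cdot\mult_0\varphi(X)$ is the sum of the multiplicities of the ideal $\mathfrak m_0\mathcal O_{X'}$ at the points of $X'$ above $0$ \cite[Section 4.3]{Fu}. So it is at least the number of these points.
\end{proof}

The roots vanishing on a $k$-dimensional subvariety span a space of codimension at least $k$. The largest subsystems of $\Es$ of ranks $6,5,4$ are $\mathsf E_6,\mathsf D_5,\Df$, with $36,20,12$ positive roots. So for $\Es$ we may take $(n_1,n_2,n_3)=(27,43,51)$. For $\Df$ we may take $n_1=6$. If $\varphi(X)$ generates $A_R$, we may take for $n_d$ the number of all positive roots, $63$ or $12$.

On $S$, the class $\theta$ coming from $A$ is $U$-invariant, and $\theta B_x=6$ by Theorem \ref{lattice}. By Proposition \ref{DR} and Schur's lemma,
\begin{equation}\label{eq:theta}
\theta\equiv\tfrac23K,\qquad\theta^2=84,\qquad\theta F_w=12|w|^2,\qquad KF_w=18|w|^2.
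\end{equation}

\begin{thm}\label{emb}
The Albanese map $\vartheta$ is a closed embedding.
\end{thm}

\begin{proof}
\emph{Step 1: $\vartheta$ is an immersion.} We must show that the subsystem of $|K|$ defined by $\wedge^2V$ has no base point. Its fixed part is $G$-invariant and contained in a canonical divisor, hence is zero. So there are at most $K^2=189$ base points, and they can only be the $O_x$. In coordinates linearizing $\sigma$ at $O_x$, a form of the system is $a\,dz_1\wedge dz_2$ with $a$ invariant under $\sigma$. If $a$ vanishes at $O_x$, it does so to order at least $3$. Since $63\cdot9>189$, there is no base point.

\emph{Step 2: $\vartheta$ is injective on $\{O_x\}_{x\in\NN}$ and on each $B_x$.} The action of $U$ on $\NN$ is primitive, so the $\vartheta(O_x)$ are all distinct or all equal. By Step 1 and Proposition \ref{count}, a fiber of $\vartheta$ has at most $18^2\cdot84/(27\cdot63)=16$ points, so they are distinct. By Theorem \ref{lattice} and its proof, $\Es$ projects onto $M$, so the six maps $B_x\to B_x/\tau$ factor through $\vartheta$. If $P\neq Q$ in $B_x$ had the same image, then $Q=\tau P$ for every transposition $\tau$. The alternating group would fix $P$, but stabilizers on a smooth curve are cyclic.

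\emph{Step 3: if $P\in B$ and $\vartheta(Q)=\vartheta(P)$, then $Q=P$.} Say $P\in B_x$. The lattice $\Df\subset V_x^-$ gives a map $p_x:S\to A_{\Df}$ contracting $B_x$. We translate it so that $p_x(B_x)=0$. The fiber $p_x^{-1}(0)$ and the class $\theta_x=p_x^*\theta$ are $G_x$-invariant.

The real form of $V_x^-$ is irreducible under $U_x$. Indeed the central element $v_x$ is a complex structure on it, so otherwise it would be a sum of two complex characters. But the elements of order $3$ lie in the derived group of $U_x$ and act nontrivially. As $V_x^+$ is also irreducible, the $U_x$-invariants of $H^{1,1}(S)\simeq V\oplus\Sym^2V$ form a plane, spanned by $K$ and $B_x$. From $\theta_xB_x=0$ and $\theta_xK=72$ we get
\[
\theta_x\equiv\tfrac13K+B_x,\qquad\theta_x^2=24.
\]
So $p_x$ contracts no curve other than $B_x$. By Proposition \ref{count}, $p_x^{-1}(0)$ has at most $6^2\cdot24/(6\cdot12)=12$ components: the curve $B_x$ and at most $11$ points.

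If $Q\neq P$, then $Q$ is one of these points by Step 2. Its stabilizer has order at least $288/11>24$, so $Q=O_y$ for some $y$. Then $\vartheta(\sigma P)=\vartheta(P)$, so $\sigma P=P$ and $P=O_z$ for some $z$. This contradicts Step 2.

\emph{Step 4: $\vartheta$ is injective.} Let $\delta:S\times S\to A$ be the map $(P,Q)\mapsto\vartheta(P)-\vartheta(Q)$. By Step 1, $\delta^{-1}(0)$ is the disjoint union of the diagonal and a closed $G$-invariant set $D$. By Step 3 both projections of $D$ miss the ample divisor $B$. So $D$ is finite, and it is empty or has at least $756$ points.

Marking the two factors by primes, we have $\delta^*\theta=\theta'+\theta''-\kappa-\bar\kappa$ with $\kappa=\frac i{\sqrt3}\sum e_k'\wedge\bar e_k''$. Keeping the terms of type $(2,2)$ on each factor gives
\begin{align*}
(\delta^*\theta)^4&=6\,\theta'^2\theta''^2+24\,\theta'\theta''\kappa\bar\kappa+6\,\kappa^2\bar\kappa^2\\
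&=6\cdot84^2-24\tr(H_1^2)+24\tr(H_2^2).
\end{align*}
Here $H_1$ is the matrix of the hermitian form $\theta F_w$ in the basis $(e_k)$, and $H_2$ is that of $\frac13\int_S\omega\wedge\bar\omega$ in the basis $(e_k\wedge e_l)_{k<l}$ of $\wedge^2V$. By \eqref{eq:theta}, $H_1=12I_7$. The operator $H_2$ is zero on $\chi_3$, is scalar on $\chi_6$, and has trace $\theta^2/2=42$. So this scalar is $3$, and
\[
(\delta^*\theta)^4=42336-24192+3024=21168.
\]
By Proposition \ref{count}, $|D|\leq18^4\cdot21168/(27\cdot43\cdot51\cdot63)<596$. Hence $D$ is empty.
\end{proof}

\begin{cor}\label{cor:tower}
For every $n\geq1$, the variety $E^7$ contains a Hurwitz ball quotient with Euler number $63n^{14}$.
\end{cor}

\begin{proof}
Take the preimage of $\vartheta(S)$ under multiplication by $n$. It is the \'etale cover of $S$ with group $H_1(S,\ZZ/n\ZZ)$. Its fundamental group is characteristic in $\pi_1(S)$, hence normal in $\Lambda$.
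\end{proof}

\section{An elliptic surface and the Stover surface}

Let $Y$ be the quotient by $\sigma$ of the blow-up of $S$ at the $O_x$. By Proposition \ref{fix} it is smooth, with $q=0$, $p_g=13$ and $e=126$. Let $C_x,B_x'\subset Y$ be the images of the exceptional curve over $O_x$ and of the strict transform of $B_x$. They are smooth rational curves of self-intersection $-3$. The only intersections among them are $C_xB'_y=1$ for $x\perp y$.

\begin{prop}\label{iota}
The surface $Y$ has a fixed point free involution $\iota$ that commutes with $U$ and exchanges $C_x$ and $B_x'$.
\end{prop}

\begin{proof}
The complement of $D_A\cup D_B$ is the orbifold $M_{0,5}/\Sg_3$ of configurations $(z_1,z_2,z_3,0,\infty)$. The group $\Lambda$ is the projective monodromy group of the first cohomology of the five-punctured line, with coefficients in the rank one local system with monodromies $\zeta^2,\zeta^2,\zeta^2,\zeta^7,\zeta^{11}$ \cite{DM}. Its reduction modulo $\sqrt3$ is irreducible, so it does not depend on the choice of an invariant lattice. Hence the cover $Y\to Y/U$ is defined by the same construction over $\FF_9$, with monodromies $-1,-1,-1,-i,-i$.

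The last two are equal, so this projective local system descends to $M_{0,5}/(\Sg_3\times\Sg_2)$; compare \cite[Section 4.1]{Roberts}. Its monodromy group is still $U$, because $U$ is its own normalizer in $PGL_3(\FF_9)$. So $Y$ is generically Galois over this space, with group $U\times\ZZ/2\ZZ$. The second factor gives a birational involution $\iota$ lifting the Cremona map $z_a\mapsto1/z_a$.

The surface $Y/U$ is the quotient by $\Sg_3$ of the blow-up of $\PP^2$ at the coordinate points. Indeed, the local equations of $D_A$ and $D_B$ at $P_2$ have equal multiplicities and no common tangent, both on $S$ (multiplicity $24$) and on $\PP^2$ (multiplicity $2$). So both quotients are the normalized blow-up at $P_2$ of the ideal they generate. The Cremona map is biregular on this model and exchanges $D_B$ with the exceptional curve. Hence $\iota$ is biregular, and comparing stabilizers in $U$ gives $\iota C_x=B_x'$.

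Since $C_x\cap B'_x=\emptyset$, the fixed locus of $\iota$ misses all these curves. As $B$ is ample, this locus is finite. It is $U$-invariant, so it is empty or has at least $756/3$ points. The Lefschetz formula allows at most $\sum b_k(Y)=126$.
\end{proof}

The surface $Z=Y/\iota$ has $q=0$ and $\chi(\mathcal O_Z)=7$, so $p_g(Z)=6$. Since $Y/U$ is rational, $H^{2,0}(Y)$ does not contain $\chi_1$. So $H^{2,0}(Z)=\chi_2$, and its complement in $H^{2,0}(Y)$ is irreducible of degree $7$. By Proposition \ref{fix}, the trace of $g_x$ on this complement is $-1+2+2=3$. Exchanging the names of $\chi_4$ and $\chi_5$ if necessary, we obtain
\begin{equation}\label{eq:H20}
H^{2,0}(S)=\chi_6\oplus\chi_4\oplus\chi_2,\qquad T(Z)\otimes\CC=\chi_2^{\oplus2}.
\end{equation}

\begin{thm}\label{ell}
The surface $Z/g_x$ is birational to $\EE$.
\end{thm}

\begin{proof}
Let $W$ be the minimal resolution of $Z/g_x$. It has $q=0$ and $p_g=\frac12(6-2)=2$. The images $L_y\subset Z$ of the $B'_y$ are smooth rational $(-3)$-curves. For $y\neq z$, the number $L_yL_z$ is $1$ if $y\perp z$ and $0$ otherwise.

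Represent $x$ and the six points orthogonal to it by vectors of norm $1$. These six form three orthogonal pairs $\{y,z\}$. The other points of $\NN$ are the $x+w$, where $w\in x^\perp$ is nonzero of norm $1$ or $0$. The $w$ of norm $1$ are the $24$ vectors $\epsilon y$ with $\epsilon^4=1$. For two of these, $x+w\perp x+w'$ if and only if $w'=-w$.

Fix a pair $\{y,z\}$. The involution $g_x$ fixes $L_x$ pointwise and acts nontrivially on $L_y$ and on $L_z$. So $L_y\cap L_z$ is an isolated fixed point, and it gives a $(-2)$-curve on $W$. The curves $L_y$ and $L_z$ give two more, since $(-3-1)/2=-2$. The curves $L_{x\pm\epsilon y}$ are exchanged by $g_x$ and cross at one point, where $g_x$ is a reflection. Their image is a smooth rational curve of square $(-3-3+2)/2=-2$. We get in this way two curves meeting the image of $L_z$, and likewise two meeting the image of $L_y$. These seven curves support a divisor of Kodaira type $I_2^*$. The three pairs give three disjoint such divisors $\Phi_1,\Phi_2,\Phi_3$.

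They are nef and $\Phi_k^2=K_W\Phi_k=0$. By the Hodge index theorem, the moving part of $|K_W|$ is proportional to them. It therefore defines a genus one fibration $W\to\PP^1$ having the $\Phi_k$ as fibers. If $w=ay+bz\neq0$ is isotropic, exactly one of $a,b$ has norm $1$. So $x+w$ is orthogonal to exactly one of the points $x+\epsilon y$, $x+\epsilon z$, and to neither $y$ nor $z$. Hence $L_{x+w}$ gives a section.

The group $U_x/\langle g_x\rangle$ acts faithfully on $W$ and permutes the $\Phi_k$ through $\Sg_3$. The kernel $H$ is generated by $v_x$ and the $g_y$, $y\perp x$, and is isomorphic to $(\ZZ/2\ZZ)^3$. It acts trivially on the base, so it acts faithfully on the generic fiber. Its translation subgroup has index at most $2$, and so is the full $2$-torsion group. An element of order $3$ of $U_x$ acts nontrivially on $H$, hence permutes the three points of order $2$ cyclically.

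Choose a coordinate $t$ on the base in which $\Sg_3$ is generated by $t\mapsto\alpha t$ and $t\mapsto1/t$, and the $\Phi_k$ lie over $t^3=1$. Since $\chi(\mathcal O_W)=3$, the minimal Weierstrass equation is $s^2=\prod_k(u-c_k)$, where $\deg c_k\leq6$ and $\sum c_k=0$. The fibers $\Phi_k$ are additive, so $c_k=(t^3-1)d_k$ with $\deg d_k\leq3$. The $j$-invariant has poles, so the $d_k$ span a plane.

An automorphism of the fibration permutes the binary forms $c_k$ up to a common factor. So this plane is stable under $t^m\mapsto t^{3-m}$, and $t\mapsto\alpha t$ acts on it with two distinct eigenvalues. It thus contains $t$ or $t^2$, and then both. Hence $c_k=t(t^3-1)l_k$ with $\deg l_k\leq1$. The three differences $l_k-l_m$ vanish at the three poles of the $j$-invariant. Take a coordinate $\lambda$ sending these poles to $0,1,\infty$. It sends $t=0,\infty$ to the roots of $\lambda^2-\lambda+1$, and the equation becomes \eqref{eq:E}.
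\end{proof}

This gives the rational map $S\dashrightarrow\EE$, of degree $3\cdot2\cdot2$, and shows that $T(\EE)=T(Z)^{g_x}$ has dimension $4$. The factor of $\QQ[U]$ attached to $\chi_2$ is a $3\times3$ matrix algebra over a quaternion algebra, and $\frac12(1+g_x)$ is a primitive idempotent in it. Hence $T(Z)\simeq T(\EE)^3$.

By \eqref{eq:H20}, the rest of $T(S)$ is the sum of a $14$-dimensional vector space over $\QQ(\alpha)$ and a $7$-dimensional one over $\QQ(i)$, these fields acting through the center of $\QQ[G]$. In each of them the $(2,0)$-part is an eigenspace of the field. So they are isomorphic to $T(E\times E)^{14}$ and $T(E'\times E')^7$. This proves the statement on Hodge structures in Theorem \ref{main}.

\section{Computation of the Galois action on $H^2(S)$}

We use the following case of Livn\'e's criterion \cite[Theorem 4.3]{Li}.

\begin{prop}[Livn\'e]\label{livne}
Let $\rho_1,\rho_2$ be two-dimensional $2$-adic Galois representations of a number field $k$, unramified outside a finite set $\mathcal S$, with equal determinants and with all traces in the maximal ideal. Let $k_{\mathcal S}$ be the compositum of the quadratic extensions of $k$ unramified outside $\mathcal S$. Suppose the traces agree at a set of primes whose Frobenius elements include all nontrivial elements of $\Gal(k_{\mathcal S}/k)$. Then $\rho_1$ and $\rho_2$ have isomorphic semisimplifications.
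\end{prop}

The form $f$ has no complex multiplication: the field could only be $\QQ(\alpha)$ or $\QQ(i)$, and $a_5a_7\neq0$. By \cite[Section 4]{Ri}, the Zariski closure of the image under $\rho_f$ of any open subgroup contains $SL_2$.

\begin{thm}\label{mod}
Over $\QQ(i)$, the Galois module $T(\EE)\otimes\Ql$ is isomorphic to $\rho_f^{\oplus2}$.
\end{thm}

\begin{proof}
The automorphisms
\[
J_1(\lambda,u,s)=(1-\lambda,1-u,is),\qquad J_2(\lambda,u,s)=(1/\lambda,u/\lambda,is/\lambda^4)
\]
have square equal to the fiberwise inversion. They generate a dicyclic group of order $12$, which acts on the base $\PP(H^{2,0}(\EE))$ as $\Sg_3$. So it acts on $H^{2,0}(\EE)$ by its symplectic irreducible representation $\varrho$. Thus $T(\EE)\otimes\Ql=\varrho\otimes N$, where $N$ is a two-dimensional Galois module over $\QQ(i)$ (see \cite{ALLL} for splittings of this kind). The cup product induces an alternating form on $N$, so $\det N=\Ql(-2)=\det\rho_f$.

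The fibration $\varphi:\EE\to\PP^1$ has five singular fibers, three $I_2^*$ and two $I_0^*$, which stay distinct modulo every $p\geq5$. So $H^1(\PP^1,R^1\varphi_*\Ql)$ has dimension $2\cdot5-4=6$ and is unramified outside $6\ell$. It is the sum of $T(\EE)\otimes\Ql$ and of the part given by the Mordell--Weil group, which thus has rank $2$. The section
\[
P:\quad u=\lambda^2-\lambda+1,\quad s=\lambda(\lambda-1)^2(\lambda^2-\lambda+1)
\]
has infinite order, because a fiber $I_0^*$ forces the torsion to be killed by $2$. As $J_1^2=-1$, the sections $P$ and $J_1P$ are independent. Both are defined over $\QQ(i)$.

Let $p\equiv1\pmod4$, $p\neq\ell$, and let $t_p$ be the trace on $N$ of the Frobenius at a prime above $p$. The Grothendieck--Lefschetz formula gives
\[
2t_p+2p=\Sigma(p):=\sum_{\lambda\in\FF_p}\sum_{u\in\FF_p}\left(\frac{\lambda(\lambda-1)(\lambda^2-\lambda+1)u(u-1)(u-\lambda)}p\right).
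\]
The smooth fibers have rational $2$-torsion, so each contributes $2$ modulo $4$. There is an odd number of them, $p-2$ or $p-4$. Hence $t_p$ is even, and by Chebotarev's theorem all traces on $N$ are even when $\ell=2$.

The same holds for $\rho_f$. Indeed, let $\mathsf e(q)=\sum_{m,d\geq1}\left(\frac{-4}m\right)d^2q^{md}$. The Eisenstein series $\mathsf e(q)+\mathsf e(q^3)$ has the weight, level and character of $f$, and both are congruent to $q+q^3$ modulo $(2,q^7)$. The Sturm bound \cite{Sturm} is $6$, so $a_p\equiv p^2\pm1\equiv0\pmod2$ for $p\geq5$.

We apply Proposition \ref{livne} with $k=\QQ(i)$ and $\mathcal S=\{1+i,3\}$, so that $k_{\mathcal S}=k(\sqrt i,\sqrt{1+i},\sqrt3)$. The inner sum in $\Sigma(p)$ depends only on the $\Sg_3$-orbit of $\lambda$. Direct summation, with the orbits of smooth fibers ordered by their least element, gives
\begin{gather*}
\Sigma(5)=3\cdot2,\qquad\Sigma(13)=3\cdot6+6\cdot2,\qquad\Sigma(17)=3\cdot2+6(6+2),\\
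\Sigma(41)=3\cdot10+6(-2+6+6+2+10+6),\\
\Sigma(73)=3\cdot6+6(-6+10+6+14-2+10+2-14+2-10-6).
\end{gather*}
In the table below the $a_p$ are the coefficients of $f$ \cite{LMFDB}. The last row lists the quadratic characters of $i,1+i,3$ at the primes above $p$.

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p$ & $5$ & $13$ & $17$ & $41$ & $73$\\
\hline
$\Sigma(p)$ & $6$ & $30$ & $54$ & $198$ & $54$\\
\hline
$a_p$ & $-2$ & $2$ & $10$ & $58$ & $-46$\\
\hline
signs & $(-,\pm,-)$ & $(-,\pm,+)$ & $(+,-,-)$ & $(+,+,-)$ & $(+,-,+)$\\
\hline
\end{tabular}
\end{center}
\smallskip

All seven nontrivial elements occur, and $t_p=a_p$ in each case. So $t_p=a_p$ for all $p\equiv1\pmod4$. Since $t_p$ does not depend on $\ell$ and $\rho_f$ is irreducible over $\QQ(i)$, we get $N\simeq\rho_f$ for every $\ell$.
\end{proof}

From now on $k$ is a large enough number field containing $\zeta$. Write $H^1(E_{\overline\QQ},\Ql)=\psi\oplus\psi'$, with $\psi\psi'=\Ql(-1)$. By \eqref{eq:H20}, Proposition \ref{DR} and the hard Lefschetz theorem,
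\begin{equation}\label{eq:dec}
H^*(S_{\overline\QQ},\Ql)=H_a\oplus H_b\oplus H_c,
\end{equation}
where
\[
H_a=\vartheta^*H^*(A),\qquad H_b=(\chi_4\otimes\eta)\oplus(\chi_5\otimes\eta'),\qquad H_c=\chi_2\otimes\rho_f.
\]
Here $\eta,\eta'$ are Galois characters with $\eta\eta'=\Ql(-2)$. The multiplicity space of $\chi_2$ is $\rho_f$ by Theorems \ref{ell} and \ref{mod}. The degree $2$ part of $H_a$ is $\Ql(-1)^{35}\oplus(\psi^2\oplus\psi'^2)^{14}$.

Let $\nu:k\to\Ql$ be an embedding. The Hodge--Tate weight of $\psi$ at $\nu$ is $0$ or $1$, according to the value of $\nu(\alpha)$. The Hodge--Tate decomposition \cite{Fa} is $U$-equivariant, and $H^0(S_k,\Omega^2)$ contains exactly one of the conjugate characters $\chi_4,\chi_5$. So the weight of $\eta$ at $\nu$ is $0$ or $2$, according to the value of $\nu(i)$. One of the two characters of $T(E'\times E')$ has the same weights. A Hodge--Tate character with all weights zero has finite order \cite[Chapter III]{Se}. So after enlarging $k$ we have $\eta\oplus\eta'\simeq T(E'\times E')\otimes\Ql$. This completes the proof of Theorem \ref{main}(2).

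\begin{cor}\label{cor:nonab}
Over no number field is $H^2(S_{\overline\QQ},\Ql)$ in the Tannakian category generated by the cohomology of abelian varieties. In particular, $S$ is not dominated by a product of curves.
\end{cor}

\begin{proof}
We use the $\ell$-adic form of an argument of Deligne \cite[Section 7]{De}. Suppose $\rho_f$ lies in the category generated by $H^1$ of an abelian variety. Then the Galois module $\mathfrak{sl}(\rho_f)$ is a subquotient of the Lie algebra of the monodromy group of $H^1$, hence of $\End(H^1)$. The latter has Hodge--Tate weights in $\{-1,0,1\}$, while $\mathfrak{sl}(\rho_f)$ has weights $-2,0,2$. A dominant rational map from a product of curves could be specialized to $\overline\QQ$, and would embed $T(S)$ in the cohomology of that product.
\end{proof}

\section{Tate classes on the powers of $S$}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\mathcal G$ be the identity component of the Zariski closure of the Galois group acting on $\psi\oplus\eta\oplus\rho_f\oplus\Ql(1)$. Its derived group is $SL_2$, acting only on $\rho_f$. The pair $(\nu(\alpha),\nu(i))$ takes all four possible values. So the Hodge--Tate weights show that no nontrivial monomial in $\psi$, $\eta$ and the cyclotomic character has finite order. These three characters therefore map $\mathcal G$ onto $\GG_m^3$. Since $\det\rho_f=\Ql(-2)$, the kernel of the cyclotomic character on $\mathcal G$ is
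\[
\GG_m\times\GG_m\times SL_2 .
\]
In \eqref{eq:dec}, the first factor acts only on $H_a$, the second only on $H_b$, and the third only on $H_c$. A Tate class on $S^n$ is invariant under this product. By the K\"unneth formula, it is enough to treat the invariants of each factor in the tensor powers of its own summand.

The invariants in $H_a^{\otimes m}$ are images of invariants in $H^*(A^m)=\wedge^*(\psi^{\oplus7m}\oplus\psi'^{\oplus7m})$. These are generated by the invariants of degree $2$. The latter form a space of dimension $(7m)^2$, the Picard number of $E^{7m}$, so they are spanned by divisors.

The invariants in $H_b^{\otimes m}$ and $H_c^{\otimes m}$ are spanned by products of invariants involving two factors each. This is clear for $\GG_m$, which has two opposite weights on $H_b$. For $SL_2$ it is the first fundamental theorem of invariant theory. Through the cup product, the invariants in $H_b\otimes H_b$ and $H_c\otimes H_c$ become the algebras
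\[
\End(\chi_4)\times\End(\chi_5)\subset\End(H_b),\qquad\End(\chi_2)\subset\End(H_c).
\]
These are factors of the group algebra $\Ql[U]$. They act as zero on the other summands of \eqref{eq:dec}, because $H_a$ involves only $\chi_1,\chi_3,\chi_6,\chi_{10}$. So each of these invariants, as a class on $S\times S$, is a linear combination of graphs of elements of $U$. This proves the statement with coefficients in $\Ql$, and hence in $\QQ_\ell$.
\end{proof}

\begin{rem}\label{rem:hodge}
The same invariant theory would give the Hodge conjecture for all $S^n$ if the four-dimensional Hodge structure $T(\EE)$ were known not to be of CM type. Theorem \ref{mod} gives the $\ell$-adic counterpart of this property. The property itself is an irrationality statement about the periods of \eqref{eq:E}, and we have not been able to prove it.
\end{rem}

\end{document}
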